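\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\Lo}{\Lambda^n_{\om}}
\newcommand{\Lle}{\Lambda^n_{\le,\om}}
\newcommand{\Lst}{\hat{\Lambda}^n_{<,\om}}

\begin{document}

\title[spatial double choreographies]{A short proof of the existence of spatial double choreographies in the $2n$-body problem}
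\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of G.~Yu: in the Newtonian $2n$-body problem with equal masses, minimizing the action under certain symmetric, topological and monotone constraints produces collision-free spatial double choreographies. One variational inequality bounds the horizontal velocity of a minimizer from below. Given this bound, any collision can be removed by inserting an explicit parabola.

The argument needs no blow-up and treats all $n$ together. It also shows that the extra hypothesis in Yu's theorem for odd $n$ can be dropped, so that the six-body problem is now included.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Consider $N$ point masses $m_0,\dots,m_{N-1}$, all equal to $1$, with positions $q_i\in\rr^3$. Under Newtonian attraction they move according to
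\begin{equation} \label{eq:nbody}
\ddot q_i=\frac{\partial U}{\partial q_i}(q),\qquad U(q)=\sum_{i<j}\frac1{|q_i-q_j|}.
\end{equation}
The $T$-periodic solutions of \eqref{eq:nbody} are the collision-free critical points of the action
$$ \A_T(q)=\int_0^T\Big(\frac12\sum_i|\dot q_i|^2+U(q)\Big)\,dt,\qquad q\in H^1(\rr/T\zz,\rr^{3N}). $$

A loop can pass through a collision with finite action, so the main task in the direct method is to show that a minimizer does not. Under symmetric constraints this was done for the Hip-Hop \cite{CV00} and the Figure-Eight \cite{CM00}, and then for large classes of symmetry groups by Marchal's averaging method \cite{Mc02,C02,FT04}. Under topological constraints minimizers may really collide \cite{Go77}. Fusco, Gronchi and Negrini \cite{FGN11} and Wang and Zhang \cite{WZ16} excluded collisions in problems where the position of one mass determines all the others. Yu \cite{Y17} handled weaker symmetries by adding \emph{monotone constraints}. In \cite{Y18} he used them to construct \emph{spatial double choreographies}, that is, periodic solutions which lie in no fixed plane and whose masses travel on two different loops. Our purpose is to give a simpler proof of the main theorem of \cite{Y18}.

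We first recall its setting. Let $N=2n$ with $n\ge2$, and let $T=n$. Write $\R_{xy},\R_{xz},\R_{yz}$ for the reflections in the coordinate planes and $\R_x$ for the rotation by $\pi$ about the $x$-axis. The space $\Lambda^n$ of symmetric loops consists of all $q$ of the form
\begin{equation} \label{eq:chor}
q_j(t)=\gm(t+j),\qquad q_{n+j}(t)=\R_x\gm(t+j),\qquad 0\le j\le n-1,
\end{equation}
where $\gm=(x,y,z)\in H^1(\rr/n\zz,\rr^3)$ satisfies
\begin{equation} \label{eq:sym}
\gm(-t)=\R_{xz}\gm(t),\qquad \gm(n/2-t)=\R_{yz}\gm(t).
\end{equation}
These identities describe the fixed points of a finite group $G_n$ of symmetries of $\A_n$. Each element of $G_n$ combines a permutation of the masses, an orthogonal map of $\rr^3$ and a change of time $t\mapsto\pm t+j/2$, $j\in\zz$. We identify $q$ with $\gm=q_0$. By \eqref{eq:sym}, $\gm$ is determined by its restriction to $[0,n/4]$, which is arbitrary apart from the conditions $y(0)=x(n/4)=0$.

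\begin{dfn} \label{dfn:classes}
Let $\Omega_{[n/2]}$ be the set of non-constant sequences $\om=(\om_i)_{i=0}^{[n/2]}$ with entries $\pm1$. For $\om\in\Omega_{[n/2]}$ we put
\begin{align*}
\Lo&=\{\gm\in\Lambda^n:\ \om_i\,z(i/2)\ge0\text{ for }0\le i\le[n/2]\},\\
\Lle&=\{\gm\in\Lo:\ x,y\text{ are non-decreasing on }[0,n/4]\}.
\end{align*}
We denote by $\Lst$ the set of collision-free loops in $\Lo$ for which $x$ and $y$ are strictly increasing on $[0,n/4]$.
\end{dfn}

The set $\Lle$ is the weak closure of $\Lst$; we check this in the proof of Proposition \ref{prop:exist}.

\begin{thm} \label{thm:main}
For every $n\ge2$ and every $\om\in\Omega_{[n/2]}$, the action $\A_n$ attains its infimum on $\Lle$, and every minimizer belongs to $\Lst$. Every minimizer is a spatial double choreography of the $2n$-body problem and satisfies
\begin{align}
\dot x(0)&=0, & \dot x(t)&>0\quad\text{for all }t\in(0,n/4], \label{eq:xdot}\\
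\dot y(n/4)&=0, & \dot y(t)&>0\quad\text{for all }t\in[0,n/4). \label{eq:ydot}
\end{align}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Y18}, where for odd $n$ it is also assumed that $\om_1,\dots,\om_{[n/2]}$ are not all equal. That assumption leaves out $n=3$ entirely. It is used there to find a collision in a minimizer lying in the $xz$-plane. Such a loop, however, always has $\gm(1/2)=\gm(-1/2)$, so $m_0$ and $m_{n-1}$ collide at $t=1/2$ whatever $\om$ is.
\end{rem}

Let us compare our argument with that of \cite{Y18}, the only earlier proof we know. Yu excludes a binary collision by one of two deformations, depending on its limiting direction. This relies on Sundman's asymptotics, on a blow-up argument and on Marchal's comparison of Keplerian arcs. The deformations are then fitted to the constraints in ten cases. Strict monotonicity takes six further cases, and planar minimizers are excluded in an appendix which uses the theory of isolated collisions from \cite{FT04}. None of these tools or case distinctions is needed here. We work with the single loop $\gm$ and proceed in three steps.
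\begin{enumerate}
\item[(i).] Replacing $\dot x,\dot y$ by $|\dot x|,|\dot y|$ on $[0,n/4]$ does not increase the action. Hence comparison loops need not be monotone.
\item[(ii).] Stretching a minimizer horizontally gives an inequality (Lemma \ref{lm:stretch}). Its second order part shows that $x$ and $y$ do not vanish identically. Its first order part gives $\dot x\ge ct$ and $\dot y\ge c(n/4-t)$ on $[0,n/4]$, \emph{before} collisions have been excluded.
\item[(iii).] Two colliding masses therefore separate horizontally at least at a linear rate. Under this condition one explicit parabola lowers the action and respects the topological constraints (Lemma \ref{lm:kepler}).
\end{enumerate}

Several of the ingredients have earlier sources. The device in (i) is Yu's: it appears in the proof of \cite[Lemma 2.2]{Y18}, and he showed in \cite{Y21} that monotone constraints are unnecessary for linear chains. Horizontal stretchings, and deformations normal to a planar minimizer, also come from \cite{Y17,Y18}. The comparison of a collision path with a Keplerian arc is attributed to Marchal (see \cite{FGN11}). We carry it out in Levi-Civita's coordinates \cite{LC20}, in which the Kepler problem at zero energy becomes flat. Montgomery \cite{Mo18} explains Marchal's lemma from this point of view, and includes an argument of Venturelli relating free-time and fixed-time minimizers. Statements close to Lemma \ref{lm:kepler} are obtained by blow-up in \cite{ST13} and \cite{CY26}. What we add is the velocity bound in (ii), the short proof of non-degeneracy, and the direct estimate which turns the velocity bound into a gain of action.

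\medskip
\textbf{Notations:}
\begin{itemize}
\item $[\cdot]$ is the integer part, and $\e_1,\e_2,\e_3$ is the standard basis of $\rr^3$;
\item $P=\R_{xy}=\operatorname{diag}(1,1,-1)$;
\item $c$ and $C$ are positive constants which may change from line to line, but do not depend on the small parameters $\tau$ and $\ep$.
\end{itemize}

\section{A Deformation Lemma Near a Binary Collision} \label{sec:lemma}

This section concerns only the relative position of two unit masses. For a path $v$ in $\rr^3$ let
$$ \K(v)=\int\Big(\frac14|\dot v|^2+\frac1{|v|}\Big)\,ds, $$
the integral being taken over the interval on which $v$ is defined.

\begin{lm} \label{lm:kepler}
Let $w\in H^1([0,\dl],\rr^3)$ satisfy $w(0)=0$ and $\K(w)<\infty$. Let $\e$ and $\e'$ be orthogonal unit vectors, and assume that on $(0,\dl]$ the path $w$ is $C^2$ and
\begin{equation} \label{eq:hyp}
\xi(s):=w(s)\cdot\e'\ge cs,\qquad \ddot w=-\frac{2w}{|w|^3}+f\quad\text{with $f$ bounded}.
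\end{equation}
Then for every $M>0$ there are paths $v\in H^1([0,\dl],\rr^3)$, arbitrarily close to $w$ in the uniform norm, such that
\begin{enumerate}
\item[(a).] $v(\dl)=w(\dl)$, and $v(0)$ is a positive multiple of $\e$;
\item[(b).] $v$ takes its values in the linear span of $\e$ and $w([0,\dl])$;
\item[(c).] $\K(v)+M\int_0^\dl|v-w|\,ds<\K(w)$.
\end{enumerate}
\end{lm}

\begin{proof}
\emph{Step 1: the separation is faster than linear.} Put $r=|w|$. The energy $\frac14|\dot w|^2-1/r$ has the integrable derivative $\frac12f\cdot\dot w$, so it is bounded. Hence $r\dot r^2\le C$, and
\begin{equation} \label{eq:r}
r(s)^{3/2}\le Cs.
\end{equation}
Now \eqref{eq:hyp} gives $\ddot\xi\le-c/s+C$. Integrating from $s$ to $\dl$ we find that $\dot\xi(s)\to+\infty$ as $s\to0$. Thus
\begin{equation} \label{eq:super}
\xi(s)/s\to+\infty\quad\text{as }s\to0.
\end{equation}

\emph{Step 2: the parabola.} Fix a small $\tau>0$ and put $\rho=r(\tau)$. Identify the plane spanned by $\e$ and $w(\tau)$ with $\mathbb C$, so that $\e=1$ and $\operatorname{Im}w(\tau)>0$. Then $w(\tau)=(a+\mathrm ib)^2$ with
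$$ a,b>0,\qquad a^2+b^2=\rho,\qquad 2ab\ge\xi(\tau). $$
Define a path $p$ from $a^2\e$ to $w(\tau)$ by
$$ p(s)=(a+\mathrm i\beta)^2,\qquad s=a^2\beta+\beta^3/3,\qquad 0\le\beta\le b. $$
Its duration is $\sigma=a^2b+b^3/3\le\rho^{3/2}\le C\tau$. Along it $\frac14|\dot p|^2=1/|p|=\dot\beta$, so $\K(p)=2b$. On the other hand
$$ \K(w|_{[0,\tau]})\ge\int_0^\tau\frac{|\dot r|}{\sqrt r}\,ds\ge2\sqrt\rho. $$
Let $\tilde w:[\tau-\sigma,\dl]\to\rr^3$ be the path $p$, translated in time to $[\tau-\sigma,\tau]$, followed by $w|_{[\tau,\dl]}$. By \eqref{eq:r},
\begin{equation} \label{eq:gain}
\K(w)-\K(\tilde w)\ge2(\sqrt\rho-b)\ge\frac{a^2}{\sqrt\rho}\ge\frac{a^2b^2}{\rho^{3/2}}\ge c\,\frac{\xi(\tau)^2}{\tau}.
\end{equation}

\emph{Step 3: restoring the time interval.} Let $\theta$ be the increasing affine map of $[0,\dl]$ onto $[\tau-\sigma,\dl]$, and put $v=\tilde w\circ\theta$. Properties (a) and (b) hold by construction. We have $|\theta(s)-s|\le C_1\tau$ with $C_1$ independent of $\tau$, and $\dot\theta=1+O(\tau)$. Since $\K(\tilde w)\le\K(w)$, it follows that
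$$ \K(v)\le(1+C\tau)\K(\tilde w)\le\K(\tilde w)+C\tau. $$
If $s\le(1+C_1)\tau$, then $|v(s)|$ and $|w(s)|$ are at most $C\tau^{2/3}$. For larger $s$ we have $v(s)=w(\theta(s))$, so
$$ |v(s)-w(s)|\le\int_{[0,\dl]\cap[s-C_1\tau,\,s+C_1\tau]}|\dot w(t)|\,dt. $$
Therefore $v\to w$ uniformly as $\tau\to0$, and Fubini's theorem gives $\int_0^\dl|v-w|\,ds\le C\tau$. Together with \eqref{eq:gain} this yields
$$ \K(v)+M\int_0^\dl|v-w|\,ds-\K(w)\le\tau\Big(C(1+M)-c\,\frac{\xi(\tau)^2}{\tau^2}\Big), $$
which is negative for small $\tau$ by \eqref{eq:super}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

Fix $\om\in\Omega_{[n/2]}$. By \eqref{eq:sym} we have $\R_x\gm(t)=P\gm(-t)$. All masses contribute equally to the action, so $\A_n(q)=nF(\gm)$, where
\begin{equation} \label{eq:F}
F(\gm)=\int_0^n\Big(|\dot\gm(t)|^2+\sum_{k=1}^{n-1}\frac1{|\gm(t)-\gm(t+k)|}+\sum_{k=0}^{n-1}\frac1{|\gm(t)-P\gm(k-t)|}\Big)\,dt.
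\end{equation}
The denominators are the distances from $m_0$ to the other masses. In each of them the two horizontal components have the form $x(t)-x(t')$ and $y(t)-y(t')$, with $t'=t+k$ or $t'=k-t$.

In coordinates, \eqref{eq:sym} says that $x$ is even about $0$ and odd about $n/4$, that $y$ is odd about $0$ and even about $n/4$, and that $z$ is even about both points. In particular:
\begin{enumerate}
\item[(S).] $x(t)$ is unchanged when $t$ is folded into $[0,n/2]$ by periodicity and $t\mapsto-t$, and $\dot x$ is even about the midpoint of this interval. The same holds for $y$, with the interval $[-n/4,n/4]$ and the reflection $t\mapsto n/2-t$.
\end{enumerate}
Let $\Gamma$ be the group of order four generated by these two reflections of $\rr/n\zz$. It preserves $\frac12\zz$, and every half-integer is $\Gamma$-equivalent to exactly one of the points $i/2$, $0\le i\le[n/2]$.

\begin{lm} \label{lm:where}
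Let $\gm\in\Lambda^n$, with $x$ and $y$ strictly increasing on $[0,n/4]$. Then $(x,y)$ is injective on $\rr/n\zz$. The denominators in the first sum of \eqref{eq:F} never vanish, and the $k$-th denominator in the second sum vanishes if and only if $2t\equiv k\pmod n$ and $z(t)=0$. Consequently $q(t)$ is collision-free for $t\notin\frac12\zz$, and $q$ is collision-free if and only if $z(i/2)\ne0$ for $0\le i\le[n/2]$.
\end{lm}

\begin{proof}
By (S), $x(t)=x(t')$ implies $t'\equiv\pm t$. The function $y$ is odd and is positive on $(0,n/2)$, so $y(t)=y(-t)$ implies $t\equiv-t$. This proves injectivity, and the claims on the denominators follow. Finally, by \eqref{eq:chor}, $m_j$ or $m_{n+j}$ is in collision at time $t$ exactly when $m_0$ is in collision at time $t+j$.
\end{proof}

\begin{prop} \label{prop:exist}
The functional $F$ has a finite minimum on $\Lle$. Every minimizer on $\Lle$ is also a minimizer on $\Lo$.
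\end{prop}

\begin{proof}
Let $\gm^*(t)=(-\cos(2\pi t/n),\sin(2\pi t/n),z^*(t))$, where $z^*$ is any $\Gamma$-invariant Lipschitz function with $z^*(i/2)=\om_i$. By Lemma \ref{lm:where}, $\gm^*\in\Lst$, so $F(\gm^*)<\infty$. Also $\gm+\ep\gm^*\in\Lst$ for all $\gm\in\Lle$ and $\ep>0$. As $\Lle$ is closed and convex, it is the weak closure of $\Lst$.

Each coordinate of a loop in $\Lle$ vanishes somewhere; for $z$ this is because $\om$ is not constant. Hence a minimizing sequence is bounded in $H^1$, and a subsequence converges weakly and uniformly. Its limit is a minimizer, by weak lower semicontinuity of the kinetic term and Fatou's lemma.

Given $\gm\in\Lo$, define $\tilde\gm=(\tilde x,\tilde y,z)\in\Lle$ by
$$ \tilde x(t)=-\int_t^{n/4}|\dot x|\,ds,\qquad \tilde y(t)=\int_0^t|\dot y|\,ds,\qquad 0\le t\le n/4. $$
By (S), $\dot{\tilde x}=|\dot x|$ on $[0,n/2]$, and hence $|\tilde x(t)-\tilde x(t')|\ge|x(t)-x(t')|$ for all $t,t'$. The same inequality holds for $y$. So no denominator in \eqref{eq:F} decreases, while the kinetic term is unchanged. Thus $F(\tilde\gm)\le F(\gm)$, and the two infima agree.
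\end{proof}

From now on $\gm$ is an arbitrary minimizer on $\Lle$. For a function $g$ on $\rr/n\zz$ we write $\Delta_kg(t)=g(t+k)-g(t)$. We put $d_k=|\Delta_k\gm|$ for $1\le k\le n-1$. This function is bounded, and it is positive almost everywhere because $F(\gm)<\infty$.

\begin{lm} \label{lm:stretch}
Let $u$ be $x$ or $y$. Let $\vp\in H^1(\rr/n\zz,\rr)$ have the symmetries prescribed for $u$ by \eqref{eq:sym} and be non-decreasing on $[0,n/4]$. Then for $1\le k\le n-1$ and $\ep>0$ we have $\Delta_ku\,\Delta_k\vp\ge0$ and
\begin{equation} \label{eq:stretch}
\int_0^n\Big(\frac1{d_k}-\frac1{\sqrt{d_k^2+2\ep\,\Delta_ku\,\Delta_k\vp+\ep^2(\Delta_k\vp)^2}}\Big)\,dt\le\int_0^n\big(2\ep\,\dot u\dot\vp+\ep^2\dot\vp^2\big)\,dt.
\end{equation}
\end{lm}

\begin{proof}
By (S), $(u(t)-u(t'))(\vp(t)-\vp(t'))\ge0$ for all $t,t'$. Replace $u$ by $u+\ep\vp$. The new loop lies in $\Lle$, and no denominator in \eqref{eq:F} decreases. By minimality, the decrease of any one potential term is at most the increase of the kinetic term.
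\end{proof}

\begin{lm} \label{lm:nondeg}
We have $x(0)<0<y(n/4)$.
\end{lm}

This is the second order consequence of \eqref{eq:stretch}, and is proved in Section \ref{sec:app}. The first order consequence is the following.

\begin{prop} \label{prop:speed}
There is $c>0$ such that
$$ \dot x(t)\ge ct,\qquad \dot y(t)\ge c\,(n/4-t)\qquad\text{for almost every }t\in[0,n/4]. $$
\end{prop}

\begin{proof}
Take $u=x$ and $k=[n/2]$, so that $n/4\le k\le n/2$. By Lemma \ref{lm:nondeg} there is $t_1\in(0,n/4)$ with $x(t_1)<0$. For $t\in[0,t_1]$ the point $t+k$ lies in $[n/4,3n/4]$, where $x$ and $\vp$ are non-negative. For these $t$, therefore,
$$ \Delta_kx(t)\ge-x(t_1)>0,\qquad \Delta_k\vp(t)\ge-\vp(t)=\int_t^{n/4}\dot\vp\,ds. $$
Divide \eqref{eq:stretch} by $\ep$ and let $\ep\to0$. Fatou's lemma and the boundedness of $d_k$ give
\begin{align*}
8\int_0^{n/4}\dot x\dot\vp\,ds&\ge\int_0^n\frac{\Delta_kx\,\Delta_k\vp}{d_k^3}\,dt\\
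&\ge c\int_0^{t_1}\!\int_t^{n/4}\dot\vp(s)\,ds\,dt=c\int_0^{n/4}\min\{s,t_1\}\,\dot\vp(s)\,ds,
\end{align*}
with $c$ independent of $\vp$. On $[0,n/4]$ the derivative $\dot\vp$ can be any non-negative $L^2$ function. Hence $8\dot x(s)\ge c\min\{s,t_1\}$ almost everywhere, which gives the first bound.

The function $t\mapsto y(t-n/4)$ has the symmetries and the monotonicity of $x$, and is negative at $t=0$. The integrals in \eqref{eq:stretch} are unaffected by a translation of time. So the same computation gives $\dot y(t-n/4)\ge ct$ for almost every $t\in[0,n/4]$. Since $\dot y$ is even, this is the second bound.
\end{proof}

\begin{cor} \label{cor:newton}
The functions $x$ and $y$ are strictly increasing on $[0,n/4]$, and $q$ is a smooth solution of \eqref{eq:nbody} on $\rr\setminus\frac12\zz$.
\end{cor}

\begin{proof}
The first claim is immediate from Proposition \ref{prop:speed}. By Lemma \ref{lm:where} there are no collisions outside $\frac12\zz$. Take a smooth variation of the $2n$ paths supported away from $\frac12\zz$. As in Palais' principle \cite{Pa79}, its average over $G_n$ is a symmetric variation, again supported away from $\frac12\zz$, along which $\A_n$ has the same derivative. This variation keeps the loop in $\Lo$ for both signs of the parameter, so the derivative is zero by Proposition \ref{prop:exist}.
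\end{proof}

\begin{lm} \label{lm:collfree}
We have $z(i/2)\ne0$ for $0\le i\le[n/2]$.
\end{lm}

\begin{proof}
Suppose that $z(t_0)=0$, where $t_0=i/2$. Let $\dl=1/8$, and for $t_1\in\frac12\zz$ let $J(t_1)=[t_1-\dl,t_1+\dl]$. These intervals are pairwise disjoint. Put
$$ w(s)=\gm(t_0+s)-P\gm(t_0-s),\qquad 0\le s\le\dl. $$

\emph{Step 1: the colliding pair.} The vector $w(s)$ is the position of $m_0$, at time $t_0+s$, relative to the mass with which it collides at time $t_0$. By Lemma \ref{lm:where} no third mass meets either of them during $[t_0,t_0+\dl]$. So by Corollary \ref{cor:newton}, $w$ solves the equation in \eqref{eq:hyp} with $f$ bounded. By Proposition \ref{prop:speed},
\begin{align*}
w(s)\cdot\e_1&\ge x(t_0)-x(t_0-s)\ge cs&&\text{if }t_0>0,\\
w(s)\cdot\e_2&=2y(s)\ge cs&&\text{if }t_0=0.
\end{align*}
Thus Lemma \ref{lm:kepler} applies with $\e=\om_i\e_3$. Let $v$ be a path which it provides, for a constant $M$ to be chosen below, and put $\eta=v-w$.

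\emph{Step 2: the comparison loop.} Define $\tilde\gm$ on $J(t_0)$ by
$$ \tilde\gm(t_0+s)=\gm(t_0+s)+\tfrac12\eta(s),\qquad \tilde\gm(t_0-s)=\gm(t_0-s)-\tfrac12P\eta(s). $$
The two formulas agree at $s=0$ because $\eta(0)$ is vertical, and $\tilde\gm=\gm$ at the ends of $J(t_0)$.

The interval $J(t_0)$ is preserved by a non-trivial element of $\Gamma$ only when $t_0=0$ or $t_0=n/4$. If $t_0=0$, then $w$ lies in the $yz$-plane, and so does $\eta$ by Lemma \ref{lm:kepler}(b); on this plane $-P=\R_{xz}$. If $t_0=n/4$, then $w$ and $\eta$ lie in the $xz$-plane, on which $-P=\R_{yz}$. In both cases $\tilde\gm$ has the symmetry that \eqref{eq:sym} requires on $J(t_0)$.

We may therefore extend $\tilde\gm$ by \eqref{eq:sym} to the $\Gamma$-images of $J(t_0)$, and put $\tilde\gm=\gm$ elsewhere. Then $\om_i\tilde z(t_0)>0$ and the other topological constraints are untouched, so $\tilde\gm\in\Lo$.

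\emph{Step 3: its action.} Let $h(s)=\gm(t_0+s)+P\gm(t_0-s)$. By the parallelogram law,
$$ \int_{J(t_0)}\Big(|\dot\gm(t)|^2+\frac1{|\gm(t)-P\gm(2t_0-t)|}\Big)\,dt=2\K(w)+\frac12\int_0^\dl|\dot h|^2\,ds. $$
Passing to $\tilde\gm$ replaces $w$ by $v$ and leaves $h$ unchanged. So this part of $F$ changes by $2(\K(v)-\K(w))$. By symmetry, the same is true of the corresponding integral over $J(t_1)$ for each $t_1$ in the orbit $\Gamma t_0$. This accounts for the whole change of the kinetic term.

For a half-integer $t_1\notin\Gamma t_0$, the integral of $|\gm(t)-P\gm(2t_1-t)|^{-1}$ over $J(t_1)$ does not change, since it involves only $\gm|_{J(t_1)}$. In all the remaining parts of the potential terms, the denominators are bounded away from zero, by Lemma \ref{lm:where} and compactness. When $\eta$ is uniformly small, these parts change by at most $C\int_0^\dl|\eta|\,ds$, where $C$ depends only on $\gm$. Hence there is an $M$, depending only on $\gm$, such that
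$$ F(\tilde\gm)-F(\gm)\le2\,|\Gamma t_0|\,\Big(\K(v)-\K(w)+M\int_0^\dl|v-w|\,ds\Big) $$
whenever $v$ is uniformly close enough to $w$. With this $M$, Lemma \ref{lm:kepler}(c) gives $F(\tilde\gm)<F(\gm)$, contrary to Proposition \ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Minimizers exist by Proposition \ref{prop:exist}. By Corollary \ref{cor:newton} and Lemmas \ref{lm:where} and \ref{lm:collfree}, every minimizer $\gm$ belongs to $\Lst$ and satisfies $\om_iz(i/2)>0$ for all $i$. It is thus an interior point of $\Lo$, and the averaging argument of Corollary \ref{cor:newton} now applies to all variations. So $q$ is a smooth solution of \eqref{eq:nbody} on $\rr$. The bounds of Proposition \ref{prop:speed} then hold at every point of $[0,n/4]$, and \eqref{eq:sym} gives $\dot x(0)=\dot y(n/4)=0$. This proves \eqref{eq:xdot} and \eqref{eq:ydot}.

The masses travel on the loops $\gm(\rr)$ and $\R_x\gm(\rr)=P\gm(\rr)$. By Lemma \ref{lm:where}, these are the graphs of $z$ and $-z$ over one and the same Jordan curve in the $xy$-plane. Hence they are simple, and they are different because $z(0)\ne0$. They meet exactly at the points where $z=0$, and such points exist because $\om$ is not constant. A plane containing both loops would contain $\gm(0)$ and $P\gm(0)$, so it would be vertical, and the Jordan curve would lie on a line. This is impossible, so $q$ is a spatial double choreography.
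\end{proof}

\section{Appendix} \label{sec:app}

\begin{proof}[Proof of Lemma \ref{lm:nondeg}]
Recall that $x$ and $y$ are non-decreasing on $[0,n/4]$ and that $x(n/4)=y(0)=0$. If the lemma fails, then $u\equiv0$ for $u=x$ or $u=y$. Put
\begin{align*}
t_*&=n/4-1/2, & \vp(t)&=-\cos(2\pi t/n) &&\text{if }u=x,\\
t_*&=-1/2, & \vp(t)&=\sin(2\pi t/n) &&\text{if }u=y.
\end{align*}
In both cases $\Delta_1\vp(t_*)=2\sin(\pi/n)>0$, while \eqref{eq:sym} gives $\gm(t_*+1)=\gm(t_*)$. As $\Delta_1\gm$ is an $H^1$ function vanishing at $t_*$, the Cauchy--Schwarz inequality gives $d_1(t)\le C|t-t_*|^{1/2}$.

Now divide \eqref{eq:stretch}, with $k=1$ and $u\equiv0$, by $\ep^2$ and let $\ep\to0$. By Fatou's lemma,
$$ \int_0^n\frac{(\Delta_1\vp)^2}{2d_1^3}\,dt\le\int_0^n\dot\vp^2\,dt<\infty. $$
But near $t_*$ the integrand on the left is at least $c|t-t_*|^{-3/2}$, which is not integrable. This contradiction proves the lemma.
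\end{proof}

\begin{thebibliography}{99}

\bibitem{CY26} K.-C. Chen and G. Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849 (2026).

\bibitem{C02} A. Chenciner, \emph{Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry}, Proceedings of the ICM (Beijing, 2002), Vol. III, 279--294.

\bibitem{CM00} A. Chenciner and R. Montgomery, \emph{A remarkable periodic solution of the three-body problem in the case of equal masses}, Ann. of Math. 152 (2000), 881--901.

\bibitem{CV00} A. Chenciner and A. Venturelli, \emph{Minima de l'int\'egrale d'action du probl\`eme newtonien de 4 corps de masses \'egales dans $\rr^3$: orbites ``hip-hop''}, Celestial Mech. Dynam. Astronom. 77 (2000), 139--152.

\bibitem{FT04} D. L. Ferrario and S. Terracini, \emph{On the existence of collisionless equivariant minimizers for the classical $n$-body problem}, Invent. Math. 155 (2004), 305--362.

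\bibitem{FGN11} G. Fusco, G. F. Gronchi and P. Negrini, \emph{Platonic polyhedra, topological constraints and periodic solutions of the classical $N$-body problem}, Invent. Math. 185 (2011), 283--332.

\bibitem{Go77} W. B. Gordon, \emph{A minimizing property of Keplerian orbits}, Amer. J. Math. 99 (1977), 961--971.

\bibitem{LC20} T. Levi-Civita, \emph{Sur la r\'egularisation du probl\`eme des trois corps}, Acta Math. 42 (1920), 99--144.

\bibitem{Mc02} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. 83 (2002), 325--353.

\bibitem{Mo18} R. Montgomery, \emph{Metric cones, $N$-body collisions, and Marchal's lemma}, arXiv:1804.03059 (2018).

\bibitem{Pa79} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.

\bibitem{ST13} N. Soave and S. Terracini, \emph{Avoiding collisions under topological constraints in variational problems coming from celestial mechanics}, J. Fixed Point Theory Appl. 14 (2013), 457--501; arXiv:1404.2490.

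\bibitem{WZ16} Z. Wang and S. Zhang, \emph{New periodic solutions for Newtonian $n$-body problems with dihedral group symmetry and topological constraints}, Arch. Ration. Mech. Anal. 219 (2016), 1185--1206.

\bibitem{Y17} G. Yu, \emph{Simple choreographies of the planar Newtonian $N$-body problem}, Arch. Ration. Mech. Anal. 225 (2017), 901--935; arXiv:1509.04999.

\bibitem{Y18} G. Yu, \emph{Spatial double choreographies of the Newtonian $2n$-body problem}, Arch. Ration. Mech. Anal. 229 (2018), 187--229; arXiv:1608.07956. Statement numbers refer to the arXiv version.

\bibitem{Y21} G. Yu, \emph{Connecting planar linear chains in the spatial $N$-body problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 1115--1144; arXiv:1711.05071.

\end{thebibliography}

\end{document}
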